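\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CK}{\mathcal{K}}
\newcommand{\CB}{\mathcal{B}}\newcommand{\CG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Res}{\mathrm{Res}}\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\N}{\mathrm{N}}
\newcommand{\ac}{\mathrm{ac}}\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
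\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The BSD formula for the Sylvester curves in towers]{The Birch and Swinnerton-Dyer formula for the Sylvester curves in $\BZ_3$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\equiv4,7\bmod 9$ be a prime modulo which $3$ is not a cube, and let $E_p$ be the curve $x^3+y^3=p$. We prove the rank conjecture, the finiteness of $\Sha$ and the $3$-part of the Birch and Swinnerton-Dyer formula for $E_p$ and $E_{p^2}$ over every layer of every $\BZ_3$-extension of $\BQ(\sqrt{-3})$ in which the primes above $p$ are inert. Over the $m$-th anticyclotomic layer the rank is $3^m+1$. Over $\BQ(\mu_{3^{m+1}})$ we obtain the full formula without the cubic residue hypothesis, and $\Sha[3^\infty]$ has order $3^{3^m-2m-1}$.
\end{abstract}
\maketitle

\section{Introduction}
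The subject of this paper is the conjecture of Birch and Swinnerton-Dyer (BSD) for the curves of the cube sum problem, over towers of number fields. For $\alpha\ne0$ write $E_\alpha$ for the curve $x^3+y^3=\alpha z^3$ with origin $(1:-1:0)$. Sylvester's conjecture says that $E_p(\BQ)$ is infinite for all primes $p\equiv4,7,8\bmod9$. Dasgupta and Voight \cite{DV} proved it under the hypothesis
\begin{equation}\tag{H}
p\equiv4,7\bmod 9,\qquad 3\text{ is not a cube modulo }p,
\end{equation}
and their Heegner points led Hu, Shu and Yin to the following result.

\begin{thm}[\cite{HSY}]\label{HSY}
If $p$ satisfies \textup{(H)}, the product of the BSD formulae for $E_p/\BQ$ and $E_{3p^2}/\BQ$ holds up to a rational factor prime to $3$.
\end{thm}

Over $\BQ$ much more is now known. Burungale and Flach \cite{BF} proved the full formula for CM curves of analytic rank zero. Yin settled the classes $4,7$ of Sylvester's conjecture, and Burungale and Tian the class $8$; see \cite{BT2}. Finally, a recent preprint proves the following.

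\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{OAI}
If the $\ell^\infty$-Selmer group of an elliptic curve $E/\BQ$ has corank $r\le1$ for some prime $\ell$, then $E$ has analytic and algebraic rank $r$, the group $\Sha(E/\BQ)$ is finite, and the full BSD formula holds.
\end{thm}

We show that Theorem \ref{HSY} is the bottom case of a theorem about infinite towers. Let $K=\BQ(\omega)$, where $\omega^2+\omega+1=0$, and let $H_c$ be its ring class field of conductor $c$. Let $\wt K=K(E_1[3^\infty])$ be the $\BZ_3^2$-extension of $K$. It contains the cyclotomic $\BZ_3$-extension $\BQ(\mu_{3^\infty})$ and the anticyclotomic one $K^\ac=\bigcup_i H_{3^i}$, whose first layers are $K(\sqrt[3]\omega)$ and $K(\sqrt[3]3)$. Thus (H) says that $p$ splits in $K$ into two primes which are inert in both towers. For a finite extension $F/K$ inside $\wt K$, put
\[a(F)=[F\cap K^\ac:K].\]

For an elliptic curve $E$ over a number field $F$, let $L^*(E/F)$ be the leading coefficient of $L(s,E/F)$ at $s=1$, and put
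\[\CB(E/F)=\frac{\Omega(E/F)\cdot\Reg(E/F)\cdot|\Sha(E/F)|\cdot\prod_vc_v(E/F)}{|E(F)_\tor|^2},\]
where the period $\Omega(E/F)$ includes the factor $|D_F|^{-1/2}$. We say that the \emph{$3$-part of BSD} holds for $E/F$ if the analytic and algebraic ranks agree, the whole group $\Sha(E/F)$ is finite, and $L^*(E/F)/\CB(E/F)$ is a rational number prime to $3$. The \emph{full BSD conjecture} holds if moreover this quotient is $1$. We can now state the main theorem.

\begin{thm}\label{Main}
Let $p$ satisfy \textup{(H)}, and let $F\subset\wt K$ be any finite extension of $K$ in which the two primes above $p$ are inert. Then $E_p$ and $E_{p^2}$ have rank $a(F)+1$ over $F$ and satisfy the $3$-part of BSD over $F$. If $a(F)\le3$, they satisfy the full BSD conjecture over $F$.
\end{thm}

Since $E_{3p^2}\simeq E_{p^2}$ over $K(\sqrt[3]3)$, this carries each curve of Theorem \ref{HSY} up the whole anticyclotomic tower. In the cyclotomic tower the cubic residue condition can be dropped, and for $E_1$ no condition on $F$ is needed.

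\begin{thm}\label{Cyc}
Let $p\equiv2,4,5,7\bmod9$ be a prime and let $E=E_p$ or $E_{p^2}$. The full BSD conjecture holds for $E$ over every number field contained in $\BQ(\mu_{3^\infty})$, and
\[|\Sha(E/\BQ(\mu_{3^{m+1}}))[3^\infty]|=3^{3^m-2m-1}\qquad(m\ge0).\]
\end{thm}

\begin{thm}\label{Fermat}
Over every finite extension $F$ of $K$ in $\wt K$, the curve $E_1$ has rank $a(F)-1$ and satisfies the $3$-part of BSD. It satisfies the full BSD conjecture if $a(F)\le3$.
\end{thm}

All three follow from a result on a single step of a tower, in which $p$ is replaced by an integer with any number of prime factors. The prime $3$ is totally ramified in $\wt K$, and $v$ denotes the normalized valuation above $3$ of the field under consideration.

\begin{thm}\label{Step}
Let $K_{m+1}\subset\wt K$ be cyclic of degree $3^{m+1}$ over $K$, let $F$ be its subfield of degree $3^m$ over $K$, and write $K_{m+1}=F(\sqrt[3]\beta)$. Let $n$ be a positive integer prime to $3$ such that no prime of $K$ dividing $n$ splits completely in $F$. Put $E=E_{n\beta}$.
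\begin{enumerate}
\item If $v(\beta)\not\equiv1\bmod3$, then $L(1,E/F)\ne0$, the full BSD conjecture holds for $E/F$, and $\Sha(E/F)[3^\infty]=0$.
\item If $v(\beta)\equiv1\bmod3$ and $K_{m+1}\not\subset K^\ac$, then $L(1,E/F)\ne0$, the full BSD conjecture holds for $E/F$, and $|\Sha(E/F)[3^\infty]|=3^{a(F)-1}$.
\item If $v(\beta)\equiv1\bmod3$ and $K_{m+1}\subset K^\ac$, then $E(F)$ has rank $2\cdot3^m$, the $3$-part of BSD holds for $E/F$, and $\Sha(E/F)[3^\infty]=0$.
\end{enumerate}
\end{thm}

In the cyclotomic and anticyclotomic towers, the work of Greenberg \cite{Gre} and Rohrlich \cite{Roh} determines the order of vanishing for all but finitely many characters. That is not enough here, since one exceptional character affects the BSD conjecture over all higher layers. Theorem \ref{Cyc} is an analogue, at an additive prime with reducible residual representation, of Kurihara's growth formula at good supersingular primes \cite{Kur}. For anticyclotomic Iwasawa theory at a ramified prime see \cite{BKNO}, which we do not use. Theorem \ref{OAI} is used only for the curves $E_{3^ip^j}/\BQ$ at the bottom of the towers.

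The results have two limits. When $a(F)\ge9$ we do not prove the formula at primes other than $3$. Also, the inertness hypothesis in Theorem \ref{Main} cannot simply be removed: without it the rank formula fails already for $p=7$ (Remark \ref{seven}).

We outline the proof of Theorem \ref{Step}. As in Mazur--Rubin \cite{MR}, the Weil restriction of $E$ to $K$ has an action of $\BZ[\mu_{3^{m+1}}]$. A descent at the prime above $3$ leaves at most one Selmer class, that of $\omega$, and in case (1) this class fails the local condition at $3$. In case (3) we compute the exact $3$-divisibility of a Heegner point on $X_0(27)$ and compare it with an explicit Gross-Zagier formula, following the strategy of \cite{CST17,HSY}. In case (2) we measure how far the local condition at $3$ is from that of the nearest anticyclotomic twist.

Section \ref{descent} contains the descent, granting a local result. Section \ref{heegner} treats the Heegner points and Section \ref{GZ} their heights. The theorems are proved in Section \ref{BSD}, and the local result in Section \ref{local}.

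\section{The $\sqrt{-3}$-descent}\label{descent}
\subsection{Kummer images}
Put $\lambda=\sqrt{-3}$ and $k=\BQ_3(\omega)$. For a field $L\supset K$ we abbreviate $L^\times/L^{\times3}$ to $L^\times/3$, write $\sim$ for equality in this group, and put $\chi_\alpha(\sigma)=(\sqrt[3]\alpha)^{\sigma-1}$. Let $\omega$ act on $E_\alpha$ by $(x:y:z)\mapsto(\omega x:\omega y:z)$. Since $E_1[3]\subset E_1(K)$, the group $G_K$ acts on $T_3E_1$ by a character $\rho_1:G_K\to1+3\CO_k$. Scaling $x,y$ by $\sqrt[3]\alpha$ gives identifications
\[E_\alpha(L)=\{P\in E_1(\ov L):\sigma P=\chi_\alpha(\sigma)^{-1}P\text{ for }\sigma\in G_L\},\qquad T_3E_\alpha=\CO_k(\rho_1\chi_\alpha).\]

Let $\CK_\alpha(L)$ be the image of the Kummer map $\delta:E_\alpha(L)\to H^1(L,E_\alpha[\lambda])=L^\times/3$. With $u_i=\omega^ix+\omega^{-i}y$ the curve becomes
\begin{equation}\label{triple}
u_0+u_1+u_2=0,\qquad u_0u_1u_2=\alpha z^3,
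\end{equation}
and $\delta$ is given, up to inversion, by the function $u_1/u_2$. Hence $\delta(E_\alpha[\lambda])=\langle\alpha\rangle$ and
\begin{equation}\label{kummer}
\CK_\alpha(L)=\langle\alpha\rangle\cup\{x\in L^\times: x(x-1)\in\alpha L^{\times3}\}\quad\text{modulo cubes}.
\end{equation}
If $L$ is a local field, Tate duality shows that $\CK_\alpha(L)$ is its own orthogonal complement for the cubic Hilbert symbol. In residue characteristic different from $3$, it is the group of unit classes if the valuation of $\alpha$ is divisible by $3$, and it is $\langle\alpha\rangle$ otherwise.

Let $L/k$ be totally ramified of degree $d$, with unit filtration $U_L^i$. Then $\dim_{\BF_3}\CK_\alpha(L)=d+1$. If $L/k$ is a Galois $3$-extension, then \cite[V, \S6]{Ser} gives
\begin{equation}\label{U2}
\N_{L/k}U_L^2\subset U_k^2.
\end{equation}
Call $L$ \emph{radical} if it is obtained from $k$ by repeatedly adjoining a cube root of a uniformizer; we allow $L=k$. The next statement is proved in Section \ref{local}.

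\begin{prop}\label{loc}
Let $L/k$ be totally ramified of degree $d$ and let $\alpha\in L^\times$.
\begin{enumerate}
\item If $v(\alpha)\equiv0\bmod3$, then $\CK_\alpha(L)$ consists of unit classes.
\item If $v(\alpha)\equiv2\bmod3$, then $\CK_\alpha(L)\subset\langle\alpha\rangle U_L^2$.
\end{enumerate}
Suppose now that $L$ is radical and $v(\alpha)\equiv1\bmod3$.
\begin{enumerate}\setcounter{enumi}{2}
\item If $\omega\in\CK_\alpha(L)$, then $\CK_\alpha(L)\cap\CK_{\alpha\omega^{\pm1}}(L)$ has dimension $d$.
\item Let $L'=L(\sqrt[3]\alpha)$, and let $\alpha'\in L'^\times/3$ be a $\Gal(L'/L)$-invariant class with $v(\alpha')\equiv1\bmod3$. Then $\N_{L'/L}\CK_{\alpha'}(L')\supset\CK_\alpha(L)$.
\end{enumerate}
\end{prop}

\subsection{The Selmer groups of the twists}\label{twists}
We keep the hypotheses of Theorem \ref{Step} and may assume $n$ cube-free. Note that $n=1$ if $m=0$. Put $d=3^m$ and $\alpha=n\beta$, and let $K_j\subset F$ have degree $3^j$ over $K$. The element $\beta_j=\N_{F/K_j}\beta$ satisfies $v(\beta_j)=v(\beta)$. Also $K_{j+1}=K_j(\sqrt[3]{\beta_j})$, because the corestriction of a character is its composite with the transfer.

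Let $\zeta$ be a primitive $3d$-th root of unity, $R=\BZ_3[\zeta]$ and $\fm=(\zeta-1)$, so that $\lambda R=\fm^d$. Choose $\chi:\Gal(K_{m+1}/K)\simeq\langle\zeta\rangle$ extending $\chi_\beta$. The abelian variety $A=\Res_{F/K}E_\alpha$ is the twist of $E_1\otimes_{\CO_K}\BZ[\zeta]$ by $\chi\chi_n$. Thus $\BZ[\zeta]$ acts on $A$, and
\[T_3A=R(\rho_1\chi\chi_n).\]
Since $\rho_1\chi_n\equiv1\bmod\fm^2$ and $\chi$ is totally ramified at $\lambda$, we have
\begin{equation}\label{tors}
A(K)[3^\infty]=A(k)[3^\infty]=A[\fm]\simeq\BZ/3\BZ.
\end{equation}
Let $S_i$ be the $\fm^i$-Selmer group of $A/K$ and let $S_\infty=\Sel_{3^\infty}(E_\alpha/F)$. For $i\ge1$ there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow A[\fm]\longrightarrow S_i\longrightarrow S_\infty[\fm^i]\longrightarrow0.
\end{equation}

\begin{lem}\label{norms}
For $0\le j\le m$, the group $S_{3^j}$ is the subgroup of $K_j^\times/3$ whose local conditions are the norms of the local Kummer images of $E_\alpha/F$. The condition at $\lambda$ has dimension $3^j+1$. If $j<m$ or $n=1$, the condition at every other prime is the group of unit classes.
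\end{lem}
\begin{proof}
We have $T_3A/\fm^{3^j}=\BF_3[\Gal(K_j/K)]$. Under Shapiro's lemma the projection $T_3A/\fm^d\to T_3A/\fm^{3^j}$ induces the norm, and it is compatible with the Kummer maps. This gives the first assertion. By \eqref{tors} the $3$-adic completion of $A(k)$ is $R\oplus R/\fm$, which gives the second.

If $j<m$, the primes dividing $n$ are inert in $K_m/K_{m-1}$. So in both cases of the last assertion all the norms away from $\lambda$ are unit classes. Above a prime $\fp\nmid3$ of $K$ they form a group of order $|A(K_\fp)/\fm^{3^j}|=|A(K_\fp)[\fm^{3^j}]|=3^r$, where $r$ is the number of primes of $K_j$ above $\fp$. Hence every unit class occurs.
\end{proof}

\begin{prop}\label{selmer}
We have $S_1\subset\langle3,\omega\rangle$, and localization at $\lambda$ is injective on every $S_i$.
\begin{enumerate}
\item If $v(\beta)\not\equiv1\bmod3$, then $S_\infty=0$.
\item If $E_\alpha(F)$ is infinite, then it has rank $2d$ and $\Sha(E_\alpha/F)[3^\infty]=0$. Moreover $E_\alpha(F)$ maps onto $S_1=\langle3,\omega\rangle$, and $S_d\to\CK_\alpha(F_\lambda)$ is bijective.
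\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{norms} the classes in $S_1$ are unramified outside $\lambda$, so $S_1\subset\langle3,\omega\rangle$. This group injects into $k^\times/3$. By \eqref{tors}, \eqref{exact} and its local analogue, localization is injective on $S_\infty[\fm]$, hence on $S_\infty$, hence on each $S_i$.

The local condition for $S_1$ at $\lambda$ is $\N_{F_\lambda/k}\CK_\alpha(F_\lambda)$. By Proposition \ref{loc}(1),(2) and \eqref{U2}, it does not contain $3$ if $v(\beta)\equiv0$, and it does not contain $\omega$ if $v(\beta)\equiv2$. In either case $S_\infty[\fm]=0$, which proves (1).

In general $|S_\infty[\fm]|\le3$, so $S_\infty$ embeds in $R\otimes\BQ_3/\BZ_3$. If $E_\alpha(F)$ is infinite, it follows that $S_\infty=E_\alpha(F)\otimes\BQ_3/\BZ_3\simeq R\otimes\BQ_3/\BZ_3$. Then $S_i=E_\alpha(F)/\fm^i$ has order $3^{i+1}$, and (2) follows.
\end{proof}

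We pass from finite Selmer groups to $L$-values by two known theorems.

\begin{thm}[Burungale--Tian, Burungale--Flach]\label{zero}
Let $F'\supset K$ be a number field and $\gamma\in F'^\times$, with $F'(\sqrt[3]\gamma)/K$ abelian. If $\Sel_{3^\infty}(E_\gamma/F')$ is finite, then $L(1,E_\gamma/F')\ne0$ and the full BSD conjecture holds for $E_\gamma/F'$.
\end{thm}
\begin{proof}
The converse theorem of \cite{BT1} says that a weight two CM newform $f$ on $\Gamma_1(N)$ has $L(1,f)\ne0$ if its Bloch--Kato Selmer group vanishes at a prime of its coefficient field, with no restriction on that prime. The variety $\Res_{F'/\BQ}E_\gamma$ is isogenous to a product of varieties attached to such forms, so $L(1,E_\gamma/F')\neq0$. By \cite{BF}, the full BSD conjecture holds for any $E/F'$ with CM by $\CO_K$ such that $F'(E_\tor)/K$ is abelian and $L(1,E/F')\ne0$.
\end{proof}

\subsection{The first layer}
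For a non-cube $\gamma\in K^\times$ put
\[S(\gamma)=\Sel_\lambda(E_\gamma/K)/\langle\gamma\rangle=\Sel_{3^\infty}(E_\gamma/K)[\lambda].\]

\begin{lem}\label{bottom}
Let $p\equiv2,4,5,7\bmod9$ be a prime and let $e\in\{1,2\}$.
\begin{enumerate}
\item $S(\omega^{\pm1}p^e)=0$.
\item $S(p^e)=0$ if $p\equiv2,5$, and $|S(p^e)|\le3$ if $p\equiv4,7$. In both cases $\omega\notin\Sel_\lambda(E_{p^e}/K)$.
\item If $p$ satisfies \textup{(H)}, then $|S(3^{\pm1}p^e)|\le3$.
\end{enumerate}
\end{lem}
\begin{proof}
The element $\omega$ is not a cube at any prime above $p$. This gives the last claim of (2). In (1) and (2), Selmer classes are units at $\lambda$ by Proposition \ref{loc}(1). If $p$ is inert, each class of $S(\gamma)$ is therefore represented by a power of $\omega$, and the condition at $p$ makes it trivial.

Let $p=\varpi\ov\varpi$ with $\varpi\equiv1\bmod3$. By cubic reciprocity each of $\varpi,\ov\varpi$ is a cube modulo the other. Write $\gamma=\gamma_0p^e$. A class in $S(\gamma)$ has a representative $x\varpi^{eb}$ with $x\in\langle3,\omega\rangle$ and $b\in\BZ/3\BZ$. The conditions above $p$ say that $x$ is a cube modulo $\ov\varpi$ and $x\gamma_0^{-b}$ is a cube modulo $\varpi$. In (1) and (2) we have $x\in\langle\omega\rangle$, so $x=1$, and in (1) also $b=0$. Under (H),
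\begin{equation}\label{symbols}
(\omega/\varpi)_3=(\omega/\ov\varpi)_3\ne1,\qquad(3/\varpi)_3=(3/\ov\varpi)_3^{-1}\ne1.
\end{equation}
Hence $b$ determines $x$, which proves (3).
\end{proof}

\section{Divisibility of Heegner points}\label{heegner}
\subsection{The Galois actions on Heegner points}
Identify $X_0(27)$ with $E_1$ over $\BQ$, the cusp $\infty$ being the origin, and let $\phi=\sum a_iq^i$ be the associated newform. Let $\CO_c$ be the order of conductor $c$ in $K$. For $27\mid c$ put
\[x_c=(\BC/\CO_c,\ \CO_{c/27}/\CO_c)\in E_1(H_c).\]
If $p\nmid c$ splits in $K$ as $\fp\ov\fp$, the usual norm relation \cite{Gro} reads
\begin{equation}\label{trace}
\Tr_{H_{cp}/H_c}x_{cp}=(a_p-\sigma_\fp-\sigma_\fp^{-1})x_c,
\end{equation}
where $\sigma_\fp$ is the Frobenius element. The second part of the next proposition detects Heegner points by the Shimura covering, an idea going back to Mazur \cite{Maz}.

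\begin{prop}\label{galois}
Let $27\mid c$.
\begin{enumerate}
\item A generator of $\Gal(H_c/H_{c/3})$ sends $x_c$ to $\omega^{\pm1}x_c$.
\item $\delta(x_c)=\omega^{\pm1}$ in $H_c^\times/3$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\tau\mapsto\tau+1/3$ induces an automorphism of $X_0(27)$ of order $3$ fixing $\infty$, which must be $\omega^{\pm1}$. The quotient by it is the map $\tau\mapsto3\tau$ to $X_0(9)$, that is, $(B,C)\mapsto(B/C[3],C/C[3])$. The image of $x_c$ is defined over $H_{c/3}$, while $x_c$ generates the cubic extension $H_c$. This proves (1).

Let $Y\to X_0(27)$ classify the generators of $C[9]$ up to sign. It is a geometrically connected covering with group $(\BZ/9\BZ)^\times/\{\pm1\}$, of order $3$. It is unramified, because $\Gamma_0(27)$ has no elliptic elements and its parabolic elements have diagonal entries $\equiv\pm1\bmod9$. Conjugation by $\tau\mapsto\tau+1/3$ preserves diagonal entries modulo $9$. So $Y$ corresponds to an $\omega$-stable sublattice of index $3$, and is geometrically the covering $\lambda:E_1\to E_1$. As torsors over $K$, the two coverings therefore differ by a sign and a constant class. It follows that $\delta(x)^{\pm1}$ is the Galois character of the fibre of $Y$ at $x$ divided by that of the fibre at $\infty$.

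By the Tate curve, the character at $\infty$ is the cyclotomic character $\varepsilon$ modulo $9$. On the torsion of a model of $\BC/\CO_c$ over $H_c$, the Galois group acts through $\wh\CO_c^\times$, with determinant given by the norm. An element $r+sc\omega$ acts on $\CO_{c/27}/\CO_c$ by $r$ and has norm $\equiv r^2\bmod 27$. Thus the character at $x_c$ has square $\varepsilon$. Since the group has order $3$, this character is $\varepsilon^2$. The quotient is $\varepsilon$, which cuts out $H_c(\sqrt[3]\omega)$.
\end{proof}

\subsection{The index of the Heegner point}\label{index}
Until the end of Section \ref{GZ} we are in case (3) of Theorem \ref{Step}, with $m\ge1$. So $F=H_{3^{m+1}}$ and $K_{m+1}=H_{3^{m+2}}$. Primes inert in $K$ split completely in $K^\ac/K$, so every $p\mid n$ splits in $K$ as $\fp\ov\fp$. Let $g_p\le d/3$ be the number of primes of $F$ above $\fp$, and let $g=\sum_{p\mid n}2g_p$ be the number of primes of $F$ dividing $n$. The element $\chi(\sigma_\fp)-1$ generates $\fm^{g_p}$, and $a_p\equiv p+1\equiv2\bmod3$. Hence
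\begin{equation}\label{euler}
\epsilon_p:=a_p-\chi(\sigma_\fp)-\chi(\sigma_\fp)^{-1}\quad\text{generates }\fm^{2g_p},\qquad\text{and }2g_p<d.
\end{equation}

For a set $J$ of primes dividing $n$, let $n_J$ be the $J$-part of $n$, and put
\[c_J=3^{m+2}\prod_{p\in J}p,\qquad H'_J=H_{c_J/3},\qquad M_J=F(\sqrt[3]{n_J\beta}),\qquad Q_J=\Tr_{H_{c_J}/M_J}x_{c_J}.\]
Here $\sqrt[3]p\in H_{3p}\subset H_J'$ for $p\in J$, and $H_{c_J}=H'_J(\sqrt[3]\beta)$. We drop the subscript when $J$ contains all primes dividing $n$.

\begin{lem}\label{sign}
The point $x_{c_J}$ lies in $E_\beta(H'_J)$, and its Kummer class lies in $\omega^{\pm1}\langle\beta\rangle$.
\end{lem}
\begin{proof}
By Proposition \ref{galois} this holds with $E_\beta$ replaced by one of $E_{\beta^{\pm1}}$, and we must find the sign. For $J=\emptyset$ the point has infinite order, because $\omega\notin\langle\beta\rangle$. So the sign is $+$ by Proposition \ref{selmer}(1). For general $J$, the trace of $x_{c_J}$ to $K_{m+1}$ has infinite order by \eqref{trace} and \eqref{euler}, and lies in $E_\beta(F)$. Hence the sign is again $+$.
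\end{proof}

In particular $Q_J\in E_{n_J\beta}(F)$. The next proof uses an induction on the number of primes of the kind introduced by Zhao \cite{Zha} and applied to Heegner points by Tian \cite{Tia}.

\begin{thm}\label{div}
The point $Q\in E_\alpha(F)$ has infinite order, and the index of $\BZ[\zeta]Q$ in $E_\alpha(F)/E_\alpha(F)_\tor$ has $3$-adic valuation $d-1+g$.
\end{thm}
\begin{proof}
We first construct one linear form for all the twists. The fields $K_{m+1}$, $K(\sqrt[3]\omega)$ and $K(\sqrt[3]p)$ for $p\mid n$ are linearly disjoint over $K$. Choose $s,t\in G_K$ fixing all these $\sqrt[3]p$, with $\chi(s)=1$, $\chi_\omega(s)\ne1$ and $\chi(t)=\zeta$. Put $\rho=\rho_1\chi$ and
\[\nu=\frac{\rho(s)-1}{\rho(t)-1}\in\fm,\qquad\ell(z)=z(s)-\nu z(t).\]
If $s$ and $t$ act on an $R[G_K]$-module $V$ by the scalars $\rho(s)$ and $\rho(t)$, then $\ell$ kills coboundaries. So it defines a functorial $R$-linear map $H^1(K,V)\to V$. Composing with the Kummer map, we obtain
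\[\ell:E_{n_J\beta}(F)\otimes\BZ_3\longrightarrow H^1(K,R(\rho\chi_{n_J}))\longrightarrow R.\]

Fix $J$. Let $\Delta=\Gal(K(\sqrt[3]p:p\in J)/K)$, and let $G_K$ act on $V=R[\Delta]$ by $\rho$ times the tautological character. Then $T_3E_\beta=\CO_k\cdot1\subset V$ as $G_{H'_J}$-modules. Let $z\in H^1(K,V)$ be the corestriction of the Kummer class of $x_{c_J}$, and put $U=\ell(z)\in R[\Delta]$.

Adding a torsion point to $x_{c_J}$ does not change $U$. By Lemma \ref{sign} we may therefore compute $U$ as if $\delta(x_{c_J})=\omega^{\pm1}$. Then, by the projection formula, $z$ modulo $\lambda$ is the homomorphism $\chi_\omega$, written additively, times the element
\[\pm\sum_{\sigma\in\Gal(H'_J/K)}\sigma\cdot1\ \in\ V/\lambda V=\BF_3[\Gal(F/K)\times\Delta].\]
This element is a multiple of $1+\zeta+\dots+\zeta^{d-1}\equiv(\zeta-1)^{d-1}$, and it equals $\pm(\zeta-1)^{d-1}$ if $J=\emptyset$. Consequently
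\begin{equation}\label{base}
U\in\fm^{d-1}R[\Delta],\qquad\ell(Q_\emptyset)\text{ generates }\fm^{d-1}.
\end{equation}

For $I\subset J$, the character $\chi_{n_I}$ of $\Delta$ maps $z$ to the Kummer class of the trace of $x_{c_J}$ from $H'_J$ to $F$, taken on $E_{n_I\beta}$. On $E_1$ this trace is
\[\Tr_{H_{c_J}/M_I}x_{c_J}=\prod_{p\in J\setminus I}(a_p-\sigma_\fp-\sigma_\fp^{-1})Q_I.\]
The factor at $p$ acts on $Q_I$ by an element of $R$ congruent to $\epsilon_p$ modulo $\lambda$. By \eqref{euler} this element lies in $\epsilon_p(1+\fm)$. Thus
\begin{equation}\label{special}
\chi_{n_I}(U)\in\ell(Q_I)\prod_{p\in J\setminus I}\epsilon_p\cdot(1+\fm).
\end{equation}

We claim that $\ell(Q_J)\in e_J(1+\fm)$, where $e_J=\ell(Q_\emptyset)\prod_{p\in J}\epsilon_p$. Let $J\ne\emptyset$ and assume the claim for its proper subsets. For $\sigma\in\Delta$ we have $\sum_{I\subset J}(-1)^{|I|}\chi_{n_I}(\sigma)=\prod_{p\in J}(1-\chi_{n_{\{p\}}}(\sigma))\in\fm^{d|J|}$. So \eqref{base} and \eqref{euler} give
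\[\sum_{I\subset J}(-1)^{|I|}\chi_{n_I}(U)\in\fm^{d-1+d|J|}\subset e_J\fm.\]
For $I\ne J$ we have $\chi_{n_I}(U)\in e_J(1+\fm)$ by \eqref{special}. Since $\sum_I(-1)^{|I|}=0$, the same holds for $\chi_{n_J}(U)=\ell(Q_J)$. This proves the claim.

Thus $\ell(Q)$ generates $\fm^{d-1+g}$, and $Q$ has infinite order. By Proposition \ref{selmer}(2), some point of $E_\alpha(F)$ has class $\omega$ in $S_1$, and $\ell$ takes a unit value on it. Hence $\ell$ identifies $E_\alpha(F)\otimes\BZ_3$ modulo torsion with $R$, and the theorem follows.
\end{proof}

\section{The explicit Gross-Zagier formula}\label{GZ}
We write $\doteq$ for equality up to a power of $2$. Let $E$ be a curve with $j$-invariant $0$ over a totally complex field $F'$ of degree $2d'$, with minimal discriminant $\fD$. The product formula gives
\begin{equation}\label{period}
\Omega(E/F')\doteq C^{d'}\,|D_{F'}|^{-1/2}(\N\fD)^{-1/12},\qquad C=|\Delta(\varphi)|^{1/6}\int_{E(\BC)}|\varphi\wedge\ov\varphi|.
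\end{equation}
The constant $C$ depends neither on $E$ nor on the invariant differential $\varphi$. The curve $X_0(27)$ has minimal discriminant $-3^9$ and Manin constant $1$. So $C=3^{3/2}\Lambda$, where $\Lambda=8\pi^2(\phi,\phi)_{\Gamma_0(27)}$.

Over a field containing $K$, the curve $E_\gamma$ has the models $y^2=x^3+16\gamma^2$ and $y^2+\gamma y=x^3$. The latter has discriminant $-27\gamma^4$. At a prime where $\gamma$ has valuation $1$ or $2$, in any residue characteristic, Tate's algorithm shows that it is minimal, of type IV or IV$^*$, with Tamagawa number $3$.

\begin{thm}\label{height}
In the setting of \S\ref{index}, $L(s,E_\alpha/F)$ vanishes to order $2d$ at $s=1$, the group $\Sha(E_\alpha/F)$ is finite, and
\[\frac{L^*(E_\alpha/F)\,L(1,E_{\alpha^{-1}}/F)}{\Omega(E_\alpha/F)\,\Omega(E_{\alpha^{-1}}/F)}\doteq3^{-2d}\,\Reg(\BZ[\zeta]Q),\]
where the regulator is formed with the N\'eron-Tate height over $F$.
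\end{thm}
\begin{proof}
Write $c=3^{m+2}n_0$. The group $\Gal(M/K)$ is cyclic of order $3d$. Its $2d$ faithful characters $\eta$ are ring class characters of conductor $c$, and
\[L(s,E_\alpha/F)L(s,E_{\alpha^{-1}}/F)=\prod_\eta L(s,E_1/K,\eta).\]
Put $P_\eta=\sum_{\sigma\in\Gal(M/K)}\sigma Q\otimes\eta(\sigma)^{-1}$.

We apply the explicit form \cite[Theorem 1.5]{CST14} of the formula of Yuan--Zhang--Zhang \cite{YZZ}. The level $27$ divides $c$. Hence the sign of $L(s,E_1/K,\eta)$ is $-1$ and the quaternion algebra is split at all finite places. The Eichler order defining $x_c$ is the intersection of two maximal orders which meet $K$ in $\CO_c$ and $\CO_{c/27}$, so it is admissible in the sense of \cite[Definition 1.3]{CST14}. The parametrization has degree $1$. The Euler factor at $3$ is trivial, since $E_{\alpha^{\pm1}}$ have additive reduction at $\lambda$. The formula therefore reads
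\begin{equation}\label{CST}
L'(1,E_1/K,\eta)\doteq\frac{\Lambda}{c\sqrt3}\,\wh h_K(P_\eta),
\end{equation}
where $\wh h_K$ is the hermitian N\'eron-Tate height over $K$.

The lattice $\BZ[\zeta]Q$ has the basis $\sigma^iQ=(3d)^{-1}\sum_\eta\eta(\sigma)^iP_\eta$ for $0\le i<2d$, where $\sigma$ generates $\Gal(M/K)$. The $P_\eta$ are orthogonal, $\wh h_F=d\,\wh h_K$, and $|D_{\BQ(\zeta)}|=3^{(2m+1)d}$. Therefore
\[\Reg(\BZ[\zeta]Q)=3^{(2m+1)d}\,d^{2d}\,(3d)^{-4d}\prod_\eta\wh h_K(P_\eta)=3^{-3d}\prod_\eta\wh h_K(P_\eta).\]
This is nonzero by Theorem \ref{div}. With \eqref{CST} we get
\begin{equation}\label{prod}
\prod_\eta L'(1,E_1/K,\eta)\doteq(\Lambda/n_0)^{2d}\,3^{-2md-2d}\,\Reg(\BZ[\zeta]Q).
\end{equation}

The characters of $\Gal(F/K)$ of order $3^i>1$ have conductor $3^{i+1}$, so the conductor-discriminant formula gives $|D_F|=3^{(2m+2)d-1}$. By the remarks before the theorem, the product of the minimal discriminants of $E_\alpha$ and $E_{\alpha^{-1}}$ has norm $3^{12d+12}n_0^{24d}$. Hence \eqref{period} gives
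\[\Omega(E_\alpha/F)\,\Omega(E_{\alpha^{-1}}/F)\doteq(\Lambda/n_0)^{2d}\,3^{-2md}.\]
Since $\alpha^{-1}\sim n^2\beta^{-1}$, we have $L(1,E_{\alpha^{-1}}/F)\ne0$ by Proposition \ref{selmer}(1) and Theorem \ref{zero}. The order of vanishing and the formula now follow from \eqref{prod}.

Finally, let $\psi$ be the Hecke character of $E_1$. Each $L(s,E_1/K,\eta)=L(s,\psi\eta)L(s,\psi\eta^{-1})$ has a simple zero. So $\Res_{F/\BQ}E_\alpha$ is isogenous to a product of abelian varieties attached to newforms of trivial character and analytic rank at most one. Their Tate-Shafarevich groups are finite by Kolyvagin--Logachev \cite{KL}.
\end{proof}

\section{The Birch and Swinnerton-Dyer formulae}\label{BSD}
\begin{proof}[Proof of Theorem \ref{Step}]
Part (1) follows from Proposition \ref{selmer}(1) and Theorem \ref{zero}.

We prove (3) next. If $m=0$, the curve is $E_9$. The point $(2:1:1)$ has infinite order, and we apply Proposition \ref{selmer}(2) and Theorem \ref{OAI}. Let $m\ge1$. By Theorems \ref{div} and \ref{height}, the number
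\[\frac{L^*(E_\alpha/F)\,L(1,E_{\alpha^{-1}}/F)}{\Omega(E_\alpha/F)\,\Omega(E_{\alpha^{-1}}/F)\,\Reg(E_\alpha/F)}\]
is rational, of $3$-adic valuation $-2d+2(d-1+g)=2g-2$. Each of the two curves has Tamagawa product $3^{g+1}$, has $3$-primary torsion of order $3$ by \eqref{tors}, and has trivial $\Sha[3^\infty]$ by Proposition \ref{selmer}. The valuation predicted by BSD is thus $2(g+1)-4=2g-2$ as well. So the $3$-part holds for the product. It holds for $E_{\alpha^{-1}}$ by (1), and hence for $E_\alpha$.

For (2), write $a(F)=3^j$. Then $K_j\subset K^\ac$ and $K_{j+1}\not\subset K^\ac$. A faithful character of $\Gal(K_{j+1}/K)$ is therefore an anticyclotomic character times a cyclotomic character of order $3$. So $\beta_j\sim\beta'\omega^{\pm1}$, where $v(\beta')\equiv1$ and $K_j(\sqrt[3]{\beta'})\subset K^\ac$. Put $\alpha'=\beta'$ if $j<m$, and $\alpha'=n\beta'$ if $j=m$. Part (3) applies to $E_{\alpha'}/K_j$. Let $L$ be the completion of $K_j$ at $\lambda$. All the completions of the $K_i$ are radical, since $v(\beta_i)\equiv1$.

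Let $\CG\subset K_j^\times/3$ be defined by the local Kummer conditions of $E_{\alpha'}$ away from $\lambda$, with no condition at $\lambda$. By Hilbert reciprocity the image of $\CG$ in $L^\times/3$ is isotropic. By Proposition \ref{selmer}(2) it contains the maximal isotropic subspace $\CK_{\alpha'}(L)$. Hence
\[\CG=\Sel_\lambda(E_{\alpha'}/K_j)\simeq\CK_{\alpha'}(L).\]
The element $\omega$ is a local cube at the primes of $F$ dividing $n$, as their residue degrees over $K$ are divisible by $3$. So $\omega\in\CG$ in both cases, and $\omega\in\CK_{\alpha'}(L)$.

Now consider the group $S_{3^j}$ attached to $E_\alpha/F$. We claim that its local conditions are those of $\CG$ away from $\lambda$, and $\CK_{\alpha'\omega^{\pm1}}(L)$ at $\lambda$. If $j=m$, this holds because $\alpha\sim\alpha'\omega^{\pm1}$. If $j<m$, repeated use of Proposition \ref{loc}(4) shows that the condition at $\lambda$ contains $\CK_{\beta_j}(L)$, and Lemma \ref{norms} gives both equality and the other conditions. Therefore
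\[S_{3^j}\simeq\CK_{\alpha'}(L)\cap\CK_{\alpha'\omega^{\pm1}}(L),\]
which has dimension $3^j$ by Proposition \ref{loc}(3). By \eqref{exact}, $S_\infty[\fm^{3^j}]$ has length $3^j-1$. It is thus killed by $\fm^{3^j-1}$, and so equals $S_\infty$. Theorem \ref{zero} completes the proof.
\end{proof}

The $L$-function, the rank, the finiteness of $\Sha$ and the quantity $\CB$ are invariant under isogeny and Weil restriction \cite{Mil}. For $E=E_n$ with $n$ rational, $\Res_{K/\BQ}E$ is isogenous to $E^2$. So Theorem \ref{OAI} also gives the conjecture over $K$, as we used for $E_9$. For any finite $F/K$ in $\wt K$, decomposing the regular representation gives an isogeny
\begin{equation}\label{isog}
\Res_{F/K}E_n\longrightarrow E_n\times\prod\Res_{F'/K}(E_{n\beta}\times E_{n\beta^{-1}}).
\end{equation}
The product runs over the nontrivial cyclic subextensions of $F/K$, each written as $F'(\sqrt[3]\beta)$ with $F'$ its subfield of index $3$.

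\begin{proof}[Proof of Theorems \ref{Main} and \ref{Fermat}]
For $n=1$, Theorem \ref{Step} applies to every factor in the product, and $E_1/K$ satisfies the full conjecture with rank $0$. If $a(F)=3^j$, the rank is $\sum_{m<j}2\cdot3^m=a(F)-1$. If $j\le1$, the only possible factor of positive rank is $E_9/K$, for which the full conjecture holds. This proves Theorem \ref{Fermat}.

Let $n=p^e$ with $e\in\{1,2\}$, and let $F$ be as in Theorem \ref{Main}. Then $F/K$ is cyclic, and Theorem \ref{Step} applies to all factors with $F'\ne K$. By \eqref{symbols}, one of the primes above $p$ splits in each of the fields $K(\sqrt[3]{3\omega^{\pm1}})$. So if $F\neq K$, its first layer is $K(\sqrt[3]\omega)$ or $K(\sqrt[3]3)$.

The curves $E_{\omega^{\pm1}n}/K$ satisfy the full conjecture with rank $0$, by Lemma \ref{bottom} and Theorem \ref{zero}. The curves $E_n,E_{3n},E_{9n}$ have $3^\infty$-Selmer corank at most $1$ over $\BQ$ by Lemma \ref{bottom}, and root numbers $-1,+1,-1$ by \cite{Liv}. By Theorem \ref{OAI} they satisfy the full conjecture over $K$, with ranks $2,0,2$. Adding up in \eqref{isog} gives the rank $a(F)+1$ and the $3$-part of BSD. When $a(F)\le3$, every factor satisfies the full conjecture.
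\end{proof}

\begin{proof}[Proof of Theorem \ref{Cyc}]
Let $E=E_{p^e}$ and $K_m=\BQ(\zeta)$, with $\zeta$ of order $3d=3^{m+1}$. The $t\in\{1,2\}$ primes of $K$ above $p$ are inert in $K_m$. Put $E^\pm=E_{p^e\zeta^{\pm1}}$. The curves $E^\pm/K_m$ have rank $0$ and trivial $\Sha[3^\infty]$, and they satisfy the full conjecture. This follows from Theorem \ref{Step}(1) if $m\ge1$, and from Lemma \ref{bottom} and Theorem \ref{zero} if $m=0$. By Lemma \ref{bottom}(2), Theorem \ref{OAI} and the root number, $E/K$ satisfies the full conjecture, with rank $2t-2$ and trivial $\Sha[3^\infty]$. So the full conjecture holds over $K_m$, with the same rank.

Over the real subfield of $K_m$, the quotient $L^*/\CB$ therefore has square $1$. It is positive, because it is positive over $\BQ$ and the nontrivial twisted $L$-values occur in complex conjugate pairs. This proves the first assertion.

For the second we compare the powers of $3$ in
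\begin{equation}\label{rec}
\CB(E/K_{m+1})=\CB(E/K_m)\,\CB(E^+/K_m)\,\CB(E^-/K_m),
\end{equation}
using \eqref{period}. Above $p$, all four curves have Tamagawa number $3$ and discriminant exponent $4e$. The powers of $p$ and of $C$ in the periods cancel.

At $\lambda$ we use models $y^2=(x-1)^3+b=x^3-3x^2+3x+(b-1)$, where $b$ is a unit; their discriminant has valuation $6d$. For $E^\pm$ take $b=16p^{2e}\zeta^{\pm2}$. Then $v(b-1)=1$, so the model is minimal of type II, and $c_\lambda=1$. For $E$ take $b=16p^{2e}\in U_k^2$. This is orthogonal to $U_k^2$, and hence by \eqref{U2} to the group $U^2$ of $K_{m,\lambda}$. By \eqref{perp} below, we may change $b$ by a sixth power so that $v(b-1)\ge3d-1$. Rescaling by an element of valuation $(d-1)/2$ gives an integral model with discriminant valuation $6$. So this model is minimal and $c_\lambda\le4$. If $m=0$, then $b\equiv1$ or $4\bmod9$. The type is then I$_0^*$ or nonsplit IV respectively, and $3\nmid c_\lambda$.

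The kernel of $K^\times/3\to K_m^\times/3$ is contained in $\langle\omega\rangle$. So $E(K)/\lambda\to E(K_m)/\lambda$ is injective by Lemma \ref{bottom}(2). Both groups have dimension $t$, whence $E(K_m)\otimes\BZ_3=E(K)\otimes\BZ_3$. Thus $\Reg(E/K_m)/\Reg(E/K)$ is rational of $3$-adic valuation $(2t-2)m$. All four curves have $3$-primary torsion of order $3$.

Let $b_m$ be the $3$-adic valuation of $|\Sha(E/K_m)|\,c_\lambda(E/K_m)$. Since $|D_{K_m}|=3^{(2m+1)d}$, the exponents of $3$ contributed by $\CB(E/K_m)/\Reg(E/K)$ and by $\CB(E^\pm/K_m)$ are respectively
\[b_m-\tfrac12-\tfrac12(2m+1)d+(2t-2)m+t-2\qquad\text{and}\qquad-(m+1)d+t-2.\]
So \eqref{rec} gives $b_{m+1}-b_m=2\cdot3^m-2$. As $b_0=0$, we get $b_m=3^m-2m-1$. This number is even, $|\Sha(E/K_m)|$ is a square, and $c_\lambda\le4$. Hence $3\nmid c_\lambda$, and the formula follows.
\end{proof}

\begin{remark}\label{seven}
The prime $7$ satisfies (H). For $\varpi=1+3\omega$ we have $\varpi\ov\varpi=7$ and $\varpi+8=3\omega\ov\varpi$. By \eqref{triple}, the triple $(-3\omega\ov\varpi,\varpi,8)$ gives a point of $E_{21\omega}(K)$. Its Kummer class $\varpi^{\pm1}$ is not in $\langle21\omega\rangle$, so it has infinite order. Hence $E_7$ has rank at least $4$ over $F=K(\sqrt[3]{3\omega})$, although $a(F)=1$. The same holds over the conjugate field. Every $F\subset\wt K$ excluded from Theorem \ref{Main} contains one of these two fields.
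\end{remark}

\section{The local Kummer images at $3$}\label{local}
It remains to prove Proposition \ref{loc}.

\subsection{Preliminaries}
Let $L/k$ be totally ramified of degree $d$, so that $v(\lambda)=d$. The \emph{level} of a nontrivial unit class $u\in L^\times/3$ is the largest $i$ with $u\in U_L^iL^{\times3}$. We recall some standard facts \cite{FV}. The group $U_L^{3d+1}$ consists of cubes. Every level less than $3d$ is prime to $3$. If $0<v(x)<3d$ and $3\nmid v(x)$, then $1+x$ has level $v(x)$. For the Hilbert symbol on $L^\times/3$,
\begin{equation}\label{perp}
(U_L^i)^\perp=U_L^{3d+1-i}\qquad(1\le i\le3d).
\end{equation}

Let $L'=L(\theta)$, where $\theta^3$ is a uniformizer of $L$, and let $\sigma\theta=\omega\theta$. For $x=x_0+x_1\theta+x_2\theta^2$ with $x_i\in L$ we have $\Tr\,x=3x_0$. Also $\N(1+x)=1+\Tr\,x+\Tr(x\cdot\sigma x)+\N x$. So if $x$ has valuation $i>0$ in $L'$, then
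\begin{equation}\label{norm}
v(\N x)=i,\qquad v\bigl(\N(1+x)-1-\N x\bigr)\ge2d+\lceil i/3\rceil.
\end{equation}

\begin{lem}\label{level}
If $L$ is radical, then $\omega$ has level $3d-2$ in $L$.
\end{lem}
\begin{proof}
In $k$ the level is $1$, so $\omega$ is orthogonal to $U_k^3$ but not to $U_k^2$. By \eqref{norm} and induction, $\N_{L/k}$ maps $U_L^3$ into $U_k^3$ and $U_L^2$ onto $U_k^2/U_k^3$. Since $(\omega,u)_L=(\omega,\N u)_k$, the element $\omega$ is orthogonal to $U_L^3$ but not to $U_L^2$. Now apply \eqref{perp}.
\end{proof}

Let
\[W(X)=\tfrac12\bigl(1+\sqrt{1+4X}\bigr)=1+X-X^2+\cdots\in\BZ[[X]],\]
so that $W(W-1)=X$. The next lemma rests on a case of the classical congruence of Jacobsthal and Kazandzidis for binomial coefficients.

\begin{lem}\label{cong}
$W(X)W(\omega X)W(\omega^2X)\in W(X^3)\cdot(1+9\BZ_3[[X^3]])$.
\end{lem}
\begin{proof}
We have $\log W(X)=\sum_{r\ge1}\frac{(-1)^{r-1}}{2r}\binom{2r}{r}X^r$. So the logarithm of the quotient is
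\[\sum_{r\ge1}\frac{(-1)^{r-1}}{2r}\left(\binom{6r}{3r}-\binom{2r}{r}\right)X^{3r}.\]
Now $\binom{6r}{3r}/\binom{2r}{r}$ is the product of $1+3r/i$ over $0<i<3r$ with $3\nmid i$. The factors for $i$ and $3r-i$ have product $1+18r^2/(i(3r-i))$. Hence every coefficient of the logarithm lies in $9\BZ_3$, and we exponentiate.
\end{proof}

\subsection{Proof of Proposition \ref{loc}}
The valuation of $x(x-1)$ is $v(x)$ if $v(x)>0$, and $2v(x)$ if $v(x)<0$. So (1) follows from \eqref{kummer}.

Suppose $3\nmid v(\alpha)$. We may assume $v(\alpha)\in\{1,2\}$. Choose $z_i\in L$ of valuation $i$. By \eqref{kummer}, the elements
\begin{equation}\label{basis}
\alpha,\qquad W(\alpha z_i^3)\quad(0\le i<d)
\end{equation}
lie in $\CK_\alpha(L)$. The units among them have the distinct levels $v(\alpha)+3i$. So these $d+1$ elements form a basis, and every nontrivial unit class in $\CK_\alpha(L)$ has level $\equiv v(\alpha)\bmod3$. This proves (2). From now on $L$ is radical, $\alpha$ is a uniformizer, and $z_i=\alpha^i$.

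For (3), Lemma \ref{level} gives a representative $\gamma$ of $\alpha\omega^{\pm1}$ with $v(\gamma/\alpha-1)=3d-2$. Then
\[v\bigl(W(\gamma^{3i+1})/W(\alpha^{3i+1})-1\bigr)=v(\gamma^{3i+1}-\alpha^{3i+1})=3d+3i-1.\]
For $i\ge1$ the ratio is a cube. For $i=0$ it has level $3d-1\equiv2\bmod3$, so $W(\gamma)\notin\CK_\alpha(L)$. Finally $\gamma\in\CK_\alpha(L)$, because $\omega\in\CK_\alpha(L)$. Thus exactly one member of the basis \eqref{basis} of $\CK_\gamma(L)$ lies outside $\CK_\alpha(L)$. This proves (3).

For (4), let $\theta=\sqrt[3]\alpha$ and write $\alpha'\sim\theta u$ with $u$ a unit. We claim that $u$ can be chosen in $U_{L'}^{3d+1}$. If not, we may take $u=1+x$, where $x$ has valuation $i<3d$ prime to $3$. The element $\sigma x-x=(\omega-1)x_1\theta+(\omega^2-1)x_2\theta^2$ then has valuation $i+3d$. So $\sigma u/u$ has level $i+3d<6d$. But $\sigma u/u\sim\omega^{-1}$ by the invariance of $\alpha'$, and this class has level $9d-2$ by Lemma \ref{level}. The contradiction proves the claim.

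For $0\le i<d$, the element $W((\theta u)^{3i+1})$ of $\CK_{\alpha'}(L')$ now differs from $W(\theta^{3i+1})$ by an element of $U_{L'}^{3d+1}$. By \eqref{norm}, the norms from this group lie in $U_L^{3d+1}$ and are cubes. The group $1+9\CO_L$ also consists of cubes. Lemma \ref{cong} therefore gives
\[\N\,W((\theta u)^{3i+1})\sim\N\,W(\theta^{3i+1})\sim W(\alpha^{3i+1}),\qquad\N(\theta u)\sim\alpha.\]
So $\N_{L'/L}\CK_{\alpha'}(L')$ contains the basis \eqref{basis}, which proves (4).\qed

\end{document}
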